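\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\oA}{\mathsf A}
\newcommand{\oB}{\mathsf B}
\newcommand{\oC}{\mathsf C}
\newcommand{\oD}{\mathsf D}
\newcommand{\oG}{\mathsf G}
\newcommand{\oH}{\mathsf H}
\newcommand{\oT}{\mathsf T}
\newcommand{\oW}{\mathsf W}
\newcommand{\oX}{\mathsf X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

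\title{Markov property and uniqueness of quadratic harnesses\\ -- a resolvent approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
A quadratic harness is a square-integrable process with linear regression and quadratic conditional variance given the past and the future. The conditional variance involves five constants $\eta,\theta,\sigma,\tau,q$. We prove that every quadratic harness with $q>-1$ is a Markov process, and that its law is determined by these constants and its univariate distributions. Outside a set described by three explicit inequalities the constants alone suffice. No moments beyond the second are assumed. The result includes the range $1-2\sqrt{\sigma\tau}<q\le 1+2\sqrt{\sigma\tau}$, where the method of moments is not available. The main step is a Pearson equation for the Cauchy transform of the conditional laws, which we obtain by extending a commutation relation from polynomials to resolvents.

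\medskip
\underline{Key words}: quadratic harnesses, Markov property, characterization by conditional moments, commutation relations, Pearson equation, Cauchy transform

\section{Introduction and preliminaries}
\noindent Let $(X_t)_{t>0}$ be a real square-integrable process with $\E X_t=0$ and $\E X_sX_t=\min\{s,t\}$. For $s<u$ let $\cF_{s,u}$ be the $\sigma$-field generated by the variables $X_r$ with $r\le s$ or $r\ge u$. Fix constants
\[
\eta,\theta\in\R,\qquad \sigma,\tau\ge0,\qquad q\le 1+2\sqrt{\sigma\tau},
\]
and put $K_0(x,y)=1+\theta x+\eta y+\tau x^2+\sigma y^2-(1-q)xy$.

\begin{definition}\label{def:QH}
The process is a quadratic harness, written $X\sim QH(\eta,\theta;\sigma,\tau;q)$, if for all $0<s<t<u$
\begin{align*}
\E(X_t|\cF_{s,u})&=\tfrac{u-t}{u-s}X_s+\tfrac{t-s}{u-s}X_u,\\
\Var(X_t|\cF_{s,u})&=\tfrac{(u-t)(t-s)}{u(1+\sigma s)+\tau-qs}\,K_0\left(\tfrac{X_u-X_s}{u-s},\tfrac{uX_s-sX_u}{u-s}\right).
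\end{align*}
\end{definition}

Harnesses go back to Hammersley \cite{Ham}. Quadratic harnesses were introduced by Bryc, Matysiak and Weso\l owski \cite{BMW}, who showed that, apart from degenerate cases, a quadratic conditional variance must have the above form. The class contains the Wiener, Poisson and gamma processes, as well as the Askey--Wilson processes of \cite{BW10}, which describe the stationary law of the exclusion process with open boundaries \cite{BW17}.

Definition \ref{def:QH} prescribes only two conditional moments, and it does not mention the Markov property. Much of the theory nevertheless treats a quadratic harness as a Markov process specified by its parameters. This is the setting in which infinitesimal generators were computed by Bryc and Weso\l owski \cite{BW15} and, for $\sigma=0$, by Weso\l owski and Zi\k{e}ba \cite{WZ}. It was conjectured in \cite[Conjecture 1.6]{BW12} that the parameters always determine the law. Szab\l owski \cite[Section 3]{Sz} asked whether there are non-Markov quadratic harnesses with $q>1-2\sqrt{\sigma\tau}$.

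The published positive answers, from the early characterizations in \cite{Pl,W93} to \cite{BW05,BMW,BW10}, concern processes with moments of all orders. The general scheme is to identify the moments through martingale polynomials and then to solve a moment problem. All moments are finite when $\sigma\tau=0$, by \cite[Theorem 2.5]{BMW}. For $\sigma\tau>0$ the estimate of \cite{B11} gives moments of order up to $1/(240\sqrt{\sigma\tau})$. Accordingly, the uniqueness statement of \cite[Theorem 1.1]{BW10}, which applies when $-1<q<1-2\sqrt{\sigma\tau}$, is restricted to processes having all moments and infinite supports. For $q>1-2\sqrt{\sigma\tau}$ the scheme breaks down. The recurrence for the martingale polynomials loses positivity \cite{Sz}, and there are quadratic harnesses with only finitely many moments, see \cite{BW12s} and \cite[Remark 1.2]{B11}.

We replace polynomials by rational functions. Our starting point is the commutation equation of \cite{BMW}, in the form used for generators in \cite{BW15,WZ}. There it holds in an algebra of polynomial sequences attached to a Markov process. We realize it on spaces of martingales, which requires neither the Markov property nor high moments. We then prove that for $q>-1$, $\alpha_t:=\tau+(1-q)t+\sigma t^2>0$ and $z=iy$ with $y$ large,
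\begin{equation}\label{eq:intro}
\E\,\frac{(X_t-z-h_-(X_t))(X_t-z+h_+(X_t))}{(X_t-z)^2+U(X_t)}=1,
\end{equation}
where
\[
h_+(x)=\tfrac{\theta-\eta t-(1-q+2\sigma t)x}{1+q},\quad h_-(x)=h_+(x)+\tfrac{2\alpha_tx}{(1+q)t},\quad U(x)=\tfrac{4\alpha_t(1+\eta x+\sigma x^2)}{(1+q)^2}-h_+(x)^2 .
\]
An analogous identity holds conditionally on $\cF_{s,u}$. It is a first-order difference equation for the Cauchy transform, of the type known as a Pearson equation in the theory of orthogonal polynomials on non-uniform lattices, see \cite{Wi}.

A relation between unbounded operators need not extend to their resolvents; for the quantum plane this problem is studied in \cite{OS}. We obtain the extension from the positivity of a commutator, Pringsheim's theorem, and the classical formula relating the resolvents of $AB$ and $BA$, see \cite{De}.

The main result of the paper is the following.

\begin{theorem}\label{thm:main}
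Let $X\sim QH(\eta,\theta;\sigma,\tau;q)$ with $q>-1$.
\begin{enumerate}[label=(\roman*)]
\item $X$ is a Markov process.
\item Its finite-dimensional distributions are determined by the five parameters and the univariate laws of $X_t$, $t>0$.
\item They are determined by the five parameters alone, unless all of the following inequalities hold:
\begin{equation}\label{eq:exc}
\begin{gathered}
q>1-2\sqrt{\sigma\tau},\qquad \sigma\theta^2+\tau\eta^2+(1-q)\eta\theta>4\sigma\tau-(1-q)^2,\\
\big(2\sigma\theta+(1-q)\eta\big)\big(2\tau\eta+(1-q)\theta\big)<0 .
\end{gathered}
\end{equation}
\end{enumerate}
\end{theorem}

Thus for $q>-1$ the answer to Szab\l owski's question is negative, and the uniqueness conjecture holds outside \eqref{eq:exc}. There is no restriction on the size of $\sigma\tau$. The set \eqref{eq:exc} is avoided, for instance, if $\eta=\theta=0$ or if $K_0\ge0$ on $\R^2$. We do not discuss existence or the case $q\le-1$, and we do not claim that the parameters alone determine the law inside \eqref{eq:exc}.

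Section \ref{sec:op} introduces bridges and the operators. Section \ref{sec:pearson} contains the proof of the Pearson equation, and in Section \ref{sec:det} we use it to show that many bridges are determined by their ends. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. A property of paths needed when $|1-q|<2\sqrt{\sigma\tau}$ is established in the Appendix. From now on $q>-1$.

\section{Bridges and operators on martingales}\label{sec:op}
\subsection{Bridges}
We replace $X_t$ by $(1-t)X_{t/(1-t)}$. The new process lives on $[0,1]$, with $X_0=X_1=0$ as limits in $L^2$. A \emph{line} is an affine function $\ell$ of time, and the \emph{chord} $\ell_{s,u}$ is the line through $(s,X_s)$ and $(u,X_u)$. Put
\[
K(\ell)=\tfrac{2}{1+q}K_0(\ell(1),\ell(0)),\qquad e_s(r)=r-s .
\]
Let $K_2$ be the symmetric bilinear form of the quadratic part of $K$, and let
\[
\alpha(s,u):=K_2(e_s,e_u)=\tfrac{2\tau(1-s)(1-u)+(1-q)(s+u-2su)+2\sigma su}{1+q},\qquad d(s,u):=\alpha(s,u)+u-s.
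\]
Then $\alpha(t,t)\ge0$ and $d(s,u)>0$ for $s<u$. Definition \ref{def:QH} becomes
\begin{equation}\label{eq:QH}
\E(X_t|\cF_{s,u})=\ell_{s,u}(t),\qquad \Var(X_t|\cF_{s,u})=\tfrac{(u-t)(t-s)}{d(s,u)}K(\ell_{s,u}).
\end{equation}
In particular $K(\ell_{s,u})\ge0$, and the path follows the chord if $K(\ell_{s,u})=0$. We also have
\begin{equation}\label{eq:k}
\alpha(s,s)\alpha(u,u)=\alpha(s,u)^2+k(u-s)^2,\qquad k:=\tfrac{4\sigma\tau-(1-q)^2}{(1+q)^2}.
\end{equation}

\begin{definition}
A \emph{bridge} is a square-integrable process on an interval $[s,u]\subset[0,1]$, with non-random \emph{ends} $X_s$ and $X_u$, which satisfies \eqref{eq:QH} for all triples of times in $[s,u]$ with respect to its own past-future filtration. It is \emph{determined} if all bridges on $[s,u]$ with these ends have the same law.
\end{definition}

The covariance of a bridge at times $t\le t'$ is a multiple of $(t-s)(u-t')$. So a bridge is continuous in $L^2$ and may be described by its law on a countable dense set of times. Hence the conditional law of its restriction to $[r,r']$, given $\cF_{r,r'}$, is almost surely the law of a bridge. The same is true if we condition only on $(X_r,X_{r'})$.

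\begin{lemma}\label{lem:third}
If $\alpha(s,s)\alpha(u,u)<d(s,u)^2$, then every bridge on $[s,u]$ has finite third moments.
\end{lemma}
\begin{proof}
Let $s<t<t'<u$, $Y=X_t$ and $Z=\lambda X_{t'}$ with $\lambda>0$. For $j=1,2$ the regressions $\E(Z^j|Y)$ and $\E(Y^j|Z)$ are polynomials of degree at most $j$. Let $a_j$ and $b_j$ be their coefficients at the $j$th power. From \eqref{eq:QH} we get $a_1,b_1>0$ and
\[
\tfrac{a_2}{a_1}=\lambda\tfrac{d(t',u)}{d(t,u)},\qquad \tfrac{b_2}{b_1}=\tfrac1\lambda\tfrac{d(s,t)}{d(s,t')}.
\]
For $t$ near $s$ and $t'$ near $u$ the product of these ratios is less than $1$, so we can choose $\lambda$ which makes both less than $1$.

Let $m(y)=\min\{|y|,n\}$. Then $m(y)(z^2-yz)+m(z)(y^2-yz)\ge0$. This is clear if $yz\le0$, and otherwise it follows from the monotonicity of $m(y)/|y|$ in $|y|$. Taking expectations we obtain
\[
(a_1-a_2)\E\, m(Y)Y^2+(b_1-b_2)\E\, m(Z)Z^2\le \mathrm{const}\cdot\E(1+Y^2+Z^2)
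\]
uniformly in $n$. Thus $\E|X_t|^3<\infty$ for $t$ near $s$. The same follows for all later times $r<u$, because $\E(X_t|X_r)$ is a non-constant affine function of $X_r$.
\end{proof}

Fix a bridge on $[s,u]$ and $t\in(s,u)$ with $\alpha:=\alpha(t,t)>0$. Completing the square in the slope $\ell'$ gives
\begin{equation}\label{eq:square}
\alpha K(\ell)=h(\ell)^2+U(\ell(t)),\qquad U(x)=kx^2+u_1x+u_0,
\end{equation}
where $h(\ell)-\alpha\ell'$ is an affine function of $\ell(t)$. The ends are non-random, so $h(\ell_{s,t})=h_-(X_t)$ and $h(\ell_{t,u})=h_+(X_t)$ for affine functions $h_-$ and $h_+$. The linear part of $h$ is $K_2(\cdot,e_t)$, so their slopes are $\mu_-$ and $-\mu_+$ respectively, where
\[
\mu_-=\tfrac{\alpha(s,t)}{t-s},\qquad \mu_+=\tfrac{\alpha(t,u)}{u-t}.
\]
We call the bridge \emph{short} if Lemma \ref{lem:third} applies and $\mu_\pm>\max\{k,0\}$. By \eqref{eq:k} this holds whenever $s$ and $u$ are close enough to $t$.

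\subsection{Operators}\label{sub:op}
Assume that the bridge has finite third moments, and write $\cF_r=\cF_{r,u}$ for its past. A \emph{null variable of order} $j\in\{1,2\}$ is a variable
\[
N=\xi\,\big(X_m^j-\E(X_m^j|\cF_{r,r'})\big),\qquad s\le r<m<r'\le r''<t,
\]
where $\xi$ is a bounded function of the path on $[s,r]\cup[r',r'']$. For $n=0,1,2,3$ let $\cM_n$ be the space of complex $(\cF_r)$-martingales $(Y_r)_{s\le r<t}$ such that $Y_r\in L^{3/n}$ and $\E NY_{r''}=0$ for all null variables of order $j\le3-n$. By truncation, the last equality extends to unbounded $\xi$ for which $NY_{r''}$ is integrable. The spaces $\cM_n$ increase with $n$. Put $\oW Y=\E Y_r$.

An affine functional $\lambda$ of lines acts on $\cM_n$, $n\le2$, by
\[
(\lambda Y)_r=\E\big(\lambda(\ell_{r,r'})Y_{r'}\,\big|\,\cF_r\big),\qquad r<r'<t.
\]
For $r<m<r'$ and $V=X_m-\ell_{r,r'}(m)$ we have
\begin{equation}\label{eq:split}
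\ell_{r,m}=\ell_{r,r'}+\tfrac{V}{m-r}e_r,\qquad \ell_{m,r'}=\ell_{r,r'}-\tfrac{V}{r'-m}e_{r'}.
\end{equation}
Since $V$ is null, $(\lambda Y)_r$ does not depend on $r'$ and is a martingale. It belongs to $\cM_{n+1}$, by H\"older's inequality and because a chord over a later interval can be absorbed into $\xi$. We write $\oX$, $\oD$ and $\oH$ for the operators given by $\ell(t)$, $\ell'$ and $h(\ell)$. Note that
\begin{equation}\label{eq:Xr}
(\oX Y)_r=X_rY_r+(t-r)(\oD Y)_r .
\end{equation}
The operators $\oX$ and $\oD$ correspond to the elements $\mathbb F$ and $\mathbb H_t$ of \cite{WZ}. The next lemma is the commutation equation in a normal form.

\begin{lemma}\label{lem:comm}
Let $C_{r,r'}=\alpha(r'-r)K(\ell_{r,r'})/d(r,r')\ge0$. On $\cM_1$ we have
\begin{equation}\label{eq:comm}
\oC:=\oH\oX-\oX\oH=\oH^2+U(\oX),\qquad (\oC Y)_r=\E(C_{r,r'}Y_{r'}|\cF_r).
\end{equation}
Moreover, there is $c_0>0$ such that for $\frac{s+t}2\le r<r'\le t$
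\begin{equation}\label{eq:c0}
\E(C_{r,r'}|\cF_r)=C_{r,u}\le c_0(1+X_r^2),\qquad \E(C_{r,r'}|\cF_{s,r'})=C_{s,r'}\le c_0(1+X_{r'}^2).
\end{equation}
\end{lemma}
\begin{proof}
Let $\lambda,\tilde\lambda$ have linear parts $\lambda_0,\tilde\lambda_0$, and write $\ell=\ell_{r,r'}$. By \eqref{eq:split} and \eqref{eq:QH}, up to null variables
\begin{equation}\label{eq:prod}
\lambda(\ell_{r,m})\tilde\lambda(\ell_{m,r'})\quad\text{equals}\quad \lambda(\ell)\tilde\lambda(\ell)-\lambda_0(e_r)\tilde\lambda_0(e_{r'})\tfrac{K(\ell)}{d(r,r')} .
\end{equation}
We obtain $(\lambda\tilde\lambda Y)_r$ by multiplying either expression by $Y_{r'}$ and conditioning on $\cF_r$. For $\oD\oX-\oX\oD$ the right-hand side is $(r'-r)K(\ell)/d(r,r')$. For $\oH^2+U(\oX)$ it is $\alpha K(\ell)(1-\alpha(r,r')/d(r,r'))=C_{r,r'}$, by \eqref{eq:square}. This proves \eqref{eq:comm}.

We have also shown that $C_{r,r'}=\alpha\E(\ell_{r,m}'\ell_{m,r'}(t)-\ell_{r,m}(t)\ell_{m,r'}'|\cF_{r,r'})$. Conditioning the expression in brackets on $\cF_{s,m}$ replaces $\ell_{r,m}$ by $\ell_{s,m}$, and conditioning it on $\cF_{m}$ replaces $\ell_{m,r'}$ by $\ell_{m,u}$. This gives \eqref{eq:c0}.
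\end{proof}

We identify a uniformly integrable martingale with its limit at time $t$, and a function $f$ with the variable $f(X_t)$. The process $(X_r-\ell_{s,u}(r))/(u-r)$ is a martingale, so $X_r\to X_t$ in $L^3$. Hence on elements of $\cM_2$ which are bounded in $L^{3/2}$ the operator $\oX$ is multiplication by $X_t$.

Directly from the definitions, $\oH1=h_+$ and $\oW\oH=\oW h_-(\oX)$. Applying \eqref{eq:comm} to $1$, and composing it with $\oW$, we find quadratic polynomials such that
\begin{equation}\label{eq:lead}
\oH\oX1=-\tfrac{\mu_+-k}{1+\mu_+}X_t^2+\dots,\qquad \oW\oX\oH=\oW\big(\tfrac{\mu_--k}{1+\mu_-}\oX^2+\dots\big)\ \text{ on }\cM_1 .
\end{equation}

Let $\cB$ be the Banach space of uniformly bounded elements of $\cM_0$. It contains $1$. It is closed under multiplication by $g(X_t)$ for bounded continuous $g$, since $g(X_{r''})$ can be absorbed into $\xi$ and we may let $r''\uparrow t$.

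\begin{lemma}\label{lem:T}
Let $F$ be a complex polynomial of degree two without real zeros. Then $\oT_FY:=F(X_t)^{-1}\oC Y$ defines an operator on $\cB$ of norm at most $c_0\sup_x(1+x^2)/|F(x)|$. If $Y,Z\in\cB$ and $|Y|\le Z$, then $|\oC Y|\le\oC Z$.
\end{lemma}
\begin{proof}
The last statement follows from $C_{r,r'}\ge0$. By \eqref{eq:c0}, $|(\oC Y)_r|\le c_0\|Y\|(1+X_r^2)$ for $r$ near $t$. So $\oC Y$ has a limit, and $(\oC Y)_r/F(X_r)\to\oT_FY$ boundedly in probability. This gives the bound on the norm. If $N$ is null and $r<r'$ are close to $t$, then
\[
\E\big(NF(X_r)^{-1}(\oC Y)_r\big)=\E\big(NF(X_r)^{-1}C_{r,r'}Y_{r'}\big)=0,
\]
where the last integrand is integrable by \eqref{eq:c0}. Hence $\oT_FY\in\cB$.
\end{proof}

\section{The Pearson equation as a resolvent identity}\label{sec:pearson}
Let $F_z(x)=(x-z)^2+U(x)$. Let $\Omega$ be the connected component of the set
\[
\{z:\Im z>0,\ F_z\text{ has no real zeros}\}
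\]
which contains $iy$ for large $y$.

\begin{theorem}\label{thm:pearson}
For every bridge on $[s,u]$, every $t\in(s,u)$ with $\alpha(t,t)>0$, and every $z\in\Omega$,
\begin{equation}\label{eq:pearson}
\E\,\frac{(X_t-z-h(\ell_{s,t}))(X_t-z+h(\ell_{t,u}))}{F_z(X_t)}=1 .
\end{equation}
\end{theorem}
For $[s,u]=[0,1]$ and in the original time scale this is \eqref{eq:intro}. In the two lemmas below the bridge is short. For complex $\eps,z,M$ put
\[
\oA=\oX-z+\eps\oH,\qquad \oB=\oX-z-\eps\oH,\qquad F(x)=(x-z)^2+\eps^2U(x)+M,
\]
and let $c_\pm=\eps(\eps\pm1)$ and $g_\pm(x)=x-z\pm\eps h_\pm(x)$. Then $\oA1=g_+$ and $\oW\oB=\oW g_-(\oX)$. By \eqref{eq:comm},
\begin{equation}\label{eq:AB}
M+\oB\oA=F(\oX)-c_+\oC,\qquad M+\oA\oB=F(\oX)-c_-\oC\qquad\text{on }\cM_1 .
\end{equation}
For polynomials $f$ of degree at most two we invert these operators by the series
\[
\oG_\pm f=\sum_{n\ge0}(c_\pm\oT_F)^n(f/F).
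\]
At $\eps=1$ we have $c_-=0$, so $\oG_-$ is division by $F$. We will prove an identity for small $\eps$ and continue it analytically to $\eps=1$.

\begin{lemma}\label{lem:inter}
Let $0<\eps<1$ and $|F(x)|\ge5c_0\eps(1+x^2)$ on $\R$. Then $\oB\oG_-f=\oG_+\oB f$ for every affine $f$. Consequently,
\begin{equation}\label{eq:res}
M\oG_+1=1-\oB\oG_-g_+,\qquad M\,\E(\oG_+1)=1-\E(g_-\oG_-g_+).
\end{equation}
\end{lemma}
\begin{proof}
Both series converge in $\cB$ by Lemma \ref{lem:T}. Consider the elements of $\cM_1$
\[
Z^1=\oB\oG_-f-\oG_+\oB f,\qquad Z^2=\oA\oG_+\oB f+M\oG_-f-f .
\]
By \eqref{eq:AB}, $\oA Z^1=-Z^2$ and $\oB Z^2=MZ^1$. Using \eqref{eq:AB} again,
\begin{equation}\label{eq:Z}
F(\oX)Z^1=c_+\oC Z^1,\qquad F(\oX)Z^2=c_-\oC Z^2 .
\end{equation}
Write $Z=(Z^1,Z^2)$ and $|Z|=|Z^1|+|Z^2|$. These relations show that $\oD Z$ is a combination of $Z$ and $\oX Z$ with constant matrix coefficients. They also show that $\oD\oX Z=\oX\oD Z+\alpha^{-1}\oC Z$ is such a combination of $Z$, $\oX Z$ and $\oX^2Z$. Applying \eqref{eq:Xr} to $Z$ and to $\oX Z$ we get, as $r\uparrow t$,
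\[
(F(\oX)Z)_r=F(X_r)Z_r+O(t-r)(1+X_r^2)|Z_r|
\]
with a non-random implied constant. Since $|c_\pm|\le2\eps$, it follows from \eqref{eq:Z} that for all $r<r'$ close to $t$
\[
(1+X_r^2)|Z_r|\le\tfrac1{2c_0}\E\big(C_{r,r'}|Z_{r'}|\,\big|\,\cF_r\big).
\]

Fix such $r<r'$. The martingale $Z$ is obtained from bounded ones by one application of $\oX$ or $\oH$, so $|Z_{r'}|\le c(1+|X_{r'}|)$. Iteration along $r=r_0<\dots<r_n=r'$ gives
\[
\E(1+X_r^2)|Z_r|\le\frac{c}{(2c_0)^n}\,\E\Big[\prod_{j=1}^n\frac{C_{r_{j-1},r_j}}{1+X_{r_j}^2}\,(1+X_{r'}^2)(1+|X_{r'}|)\Big].
\]
Condition successively on $\cF_{s,r_1},\dots,\cF_{s,r_n}$ and use \eqref{eq:c0}. The right-hand side is then at most $c\,2^{-n}\E(1+X_{r'}^2)(1+|X_{r'}|)$, which tends to zero. Hence $Z=0$.

Finally, $1=\oG_+(M+\oB\oA)1=M\oG_+1+\oG_+\oB g_+$, which gives \eqref{eq:res}.
\end{proof}

The norm bound of Lemma \ref{lem:T} deteriorates as the bridge gets shorter, and it does not allow us to reach $\eps=1$. The next lemma gives a bound which does not depend on the bridge. For $M_0\ge1$ let $Q(x)=x^2+M_0$, and let $\rho>0$ be the radius of convergence of
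\[
\Gamma(a)=\sum_{n\ge0}a^n\,\E(Q\,\oT_Q^n1).
\]
This series has non-negative coefficients. By Lemma \ref{lem:T}, for $Y\in\cB$,
\begin{equation}\label{eq:dom}
|c|\,Q\le a|F|\ \text{ on }\R\qquad\text{implies}\qquad |(c\oT_F)^nY|\le a^n\|Y\|\,\oT_Q^n1 .
\end{equation}

\begin{lemma}\label{lem:radius}
If $k>0$, then $\rho>\frac1{2\sqrt k}$ for large $M_0$. If $k\le0$, then $\rho\to\infty$ as $M_0\to\infty$.
\end{lemma}
\begin{proof}
Let $a(\eps)=\eps(1+\eps)/(1+k\eps^2)$. If $k>0$ take $\eps_1=k^{-1/2}$, so that $a(\eps_1)>\frac1{2\sqrt k}$. If $k\le0$ take any $\eps_1>0$ with $1+k\eps_1^2>0$; then $a(\eps_1)$ can be arbitrarily large. In both cases $a'>0$ on $[0,\eps_1]$. It suffices to show that $\rho>a(\eps_1)$ for large $M_0$.

Set $z=\eps^2u_1/2$ and $M=(1+k\eps^2)M_0-z^2-\eps^2u_0$, with $M_0$ so large that $M>0$ on $[0,\eps_1]$. Then $F=(1+k\eps^2)Q$ and $c_\pm\oT_F=a(\pm\eps)\oT_Q$. Lemma \ref{lem:inter} applies for small $\eps>0$.

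The bridge is short, so by \eqref{eq:lead} the polynomials which represent $\oB1$, $\oB\oX1$, $\oW\oA$ and $\oW\oX\oA$ have leading coefficients at least $1$ for $\eps\ge0$. Therefore
\[
Q=b_1+\oB f_1,\qquad \oW Q(\oX)=b_2\oW+\oW f_2(\oX)\oA,
\]
with constants $b_i$ and affine functions $f_i$. Here and below their coefficients are rational in $\eps$ and have no poles on $[0,\eps_1]$. Lemma \ref{lem:inter} gives $\oG_+Q=b_3+\oB\oG_-f_3$. Since $\oA\oB\oG_-f_3=f_3-M\oG_-f_3$, we obtain for small $\eps>0$
\begin{equation}\label{eq:feq}
\Gamma(a(\eps))=(1+k\eps^2)\,\E(Q\,\oG_+Q)=b_4+\sum_{n\ge0}a(-\eps)^n\,\E\big(f_4\,\oT_Q^n(f_3/Q)\big).
\end{equation}

Suppose that $\rho=a(\eps_*)$ with $\eps_*\le\eps_1$. For $\eps>0$ we have $|a(-\eps)|<a(\eps)$. So by \eqref{eq:dom} the right-hand side of \eqref{eq:feq} is analytic in a neighbourhood of $[0,\eps_*]$. Since $a'(\eps_*)>0$, the function $\Gamma$ continues analytically to a neighbourhood of $\rho$. This contradicts Pringsheim's theorem, by which a power series with non-negative coefficients is singular at its radius of convergence.
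\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pearson}]
It is enough to treat short bridges. Indeed, for $r<t<r'$ close to $t$ we then have \eqref{eq:pearson} with the chords $\ell_{r,t}$ and $\ell_{t,r'}$. Conditioning on $\cF_{s,t}$ and next on $\cF_{t,u}$ replaces them by $\ell_{s,t}$ and $\ell_{t,u}$. By analyticity we may also assume that $z=iy$ with $y$ as large as we wish.

\emph{Case $k\ge-1$.} Let $M=0$, $\eps\in[0,1]$, $m=k\eps^2$ and $F^0(x)=(x-iy)^2+mx^2$. Then
\[
|F^0|^2=(1+m)^2x^4+2(1-m)x^2y^2+y^4=4mx^4+\big((1-m)x^2+y^2\big)^2 .
\]
Hence $|F^0|\ge2\sqrt k\,\eps x^2$ if $k>0$, and $|F^0|\ge(1-\eps^2)x^2$ if $k\le0$. Considering real and imaginary parts we also get $|F^0|\ge c\,y(|x|+y)$, with $c>0$ depending only on $k$. So $F/F^0\to1$ and $M_0/F^0\to0$ as $y\to\infty$, uniformly in $x$ and $\eps$. Since $|c_-|=\eps(1-\eps)$, Lemma \ref{lem:radius} lets us choose $M_0$, $a_1<\rho$ and then $y$ such that
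\[
|c_-|\,Q(x)\le a_1|F(x)|,\qquad x\in\R,\ \eps\in[0,1].
\]
By \eqref{eq:dom} the series
\[
\E(g_-\oG_-g_+)=\sum_{n\ge0}\E\big(g_-(c_-\oT_F)^n(g_+/F)\big)
\]
converges to an analytic function of $\eps$ near every point of $[0,1]$ at which $1+k\eps^2\ne0$. By \eqref{eq:res} it equals $1$ for small $\eps>0$, and hence at all these points. If $k>-1$, the choice $\eps=1$ gives \eqref{eq:pearson}.

If $k=-1$, let $\eps\uparrow1$. The functions $g_\pm/F$ are bounded uniformly in $\eps$. So the $n$th term, $n\ge1$, is at most $\mathrm{const}\cdot(1-\eps)a_1^{n-1}\E(Q\oT_Q^n1)$ in modulus. The term $n=0$ tends to the left-hand side of \eqref{eq:pearson} by dominated convergence.

\emph{Case $k<-1$.} Let $\tilde Q=F_{iy}/(1+k)$. For large $y$ we have $|\tilde Q|\ge c(x^2+y^2)$, with $c>0$ depending only on $k$. Choose $z$ and $M$ as polynomials in $\eps$ so that $F=(1+k\eps^2)\tilde Q$. At $\eps=1$ this gives $z=iy$ and $M=0$. Join $0$ to $1$ by a complex path which starts along the positive axis and avoids the zeros of $1+k\eps^2$. Along it $|a(\pm\eps)|\le a_1$ for some $a_1$. Take $M_0$ with $\rho>a_1/c$, and $y^2\ge M_0$. By \eqref{eq:dom} both sides of the second identity in \eqref{eq:res} are analytic along the path. At $\eps=1$ this identity is \eqref{eq:pearson}.
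\end{proof}

\section{Bridges determined by their ends}\label{sec:det}
We will use the following \emph{bisection argument}. Consider a class of intervals and ends. Suppose that in this class the law at the middle time depends only on the interval and the ends, and that both halves of a bridge almost surely belong to the class again. Then all bridges in the class are determined. Indeed, the joint law at dyadic times is found by induction, and bridges are continuous in $L^2$.

Let $\pi$ and $\tilde\pi$ be the laws of $X_t$ for two bridges with the same ends, and let
\[
S(w)=\int\frac{(\pi-\tilde\pi)(dx)}{x-w}=\frac1{w^2}\int\frac{x^2(\pi-\tilde\pi)(dx)}{x-w}.
\]
The second equality holds because the means agree. If $z\in\Omega$ and $F_z$ has two distinct zeros $w,w'$, then partial fractions in \eqref{eq:pearson} give
\begin{equation}\label{eq:hom}
P_z(w)S(w)=P_z(w')S(w'),\qquad P_z(w):=(w-z-h_-(w))(w-z+h_+(w)).
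\end{equation}

\subsection{Case $k<0$}
Here $q<1-2\sqrt{\sigma\tau}$, so $\alpha(t,t)>0$ and $\mu_\pm>0$ for all $s<t<u$.

\begin{proposition}\label{prop:neg}
If $k<0$, then every bridge is determined, and each $X_t$ is bounded.
\end{proposition}
Boundedness was conjectured by Weso\l owski for small $\sigma\tau$, see \cite[Section 3]{B11}.
\begin{proof}
Write $k=-\varrho^2$ with $\varrho>0$. For large $|x|$ let $r=r(x)\sim\varrho x$ solve $r^2=-U(x)$. Then
\begin{equation}\label{eq:pf}
\frac{P_z(x)}{F_z(x)}-1=\frac{b_+(x)}{z-x-r}-\frac{b_-(x)}{z-x+r},\qquad b_\pm=\frac{(r\pm h_-)(r\mp h_+)}{2r},
\end{equation}
and $b_\pm(x)/x\to(\varrho\pm\mu_-)(\varrho\pm\mu_+)/(2\varrho)$. Choose $R_0$ so that on $\{|x|>R_0\}$ we have $|b_-|<|b_+|$ and $|x-r|\le|x+r|$, and $x+r$ is injective. Let $\pi_0$ be the restriction of $\pi$ to this set.

The set $\Omega$ contains the upper half-plane outside a disc. The values $|x|\le R_0$ contribute to \eqref{eq:pearson} a function which is analytic for large $|z|$ and real for real $z$. By Stieltjes inversion, the images of $b_\pm\pi_0$ under $x\mapsto x\pm r$ coincide outside some interval $[-R,R]$. Hence
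\[
\int_{|x+r|>R}|b_+|\,d\pi_0\le\int_{|x-r|>R}|b_-|\,d\pi_0\le\int_{|x+r|>R}|b_-|\,d\pi_0,
\]
and $\pi$ has bounded support.

The coefficient of $z^{-n}$ in the expansion of \eqref{eq:pf} at infinity is a polynomial in $x$. It equals $b_+(x+r)^{n-1}-b_-(x-r)^{n-1}$, so its degree is exactly $n$. Its integral with respect to $\pi$ vanishes. This determines all moments of $\pi$, and we conclude by bisection.
\end{proof}

\subsection{Case $k=0$}
Now $\alpha(s,u)=\lambda(s)\lambda(u)$ with an affine function $\lambda$. We use two known facts. After centering, scaling and a M\"obius change of time, a non-deterministic bridge on $[s,u]$ becomes a quadratic harness on $(0,\infty)$ whose parameters satisfy $\sigma\tau=\alpha(s,s)\alpha(u,u)/d(s,u)^2$, see \cite[Theorem 2.2]{BW12}. A quadratic harness with $\sigma\tau=0$ has moments of all orders \cite[Theorem 2.5]{BMW}. So a bridge has all moments if $\lambda(s)\lambda(u)=0$.

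\begin{proposition}\label{prop:zero}
Let $k=0$. If $\lambda\equiv0$, or if $\lambda$ has no zero in $(s,u)$, then every bridge on $[s,u]$ is determined.
\end{proposition}
\begin{proof}
By bisection it suffices to identify the law of $X_t$.

Let $\lambda\equiv0$. Then $K(\ell)=v(\ell(t))+\gamma\ell'$ with $v$ affine and $\gamma$ constant. The definitions of $\oX$ and $\oD$ and formula \eqref{eq:prod} do not require $\alpha>0$, and they give $\oD\oX=(\oX+\gamma)\oD+v(\oX)$. Hence for polynomials $f$
\[
\E\,\ell_{s,t}'f(X_t)=\E\Big(\ell_{t,u}'f(X_t+\gamma)+v(X_t)\int_0^1f'(X_t+\gamma y)\,dy\Big).
\]
For the formal series $\sum_n\zeta^n\E X_t^n/n!$ this is a linear differential equation of the first order with entire coefficients. The coefficient of the derivative at $\zeta=0$ is $\frac1{t-s}+\frac1{u-t}\ne0$. So the series is unique and converges near zero, which determines the law.

Now let $\lambda$ have no zero in $(s,u)$. Then $\mu_\pm\ge0$ and at most one of them vanishes. By the symmetry between the two ends we assume $\mu_->0$. We show that $S=0$. Put $\tilde S=h_-h_+S$, and note that $\tilde S(w)\to0$ when $w\to\infty$ with $\Im w$ bounded away from zero.

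If $U\equiv0$, then \eqref{eq:pearson} gives $\tilde S'=(h_+-h_-)S$. If $h_+\equiv0$, this says that $S=0$. Otherwise $\tilde S=c\exp\int(1/h_--1/h_+)$, which tends to zero along the imaginary axis only when $c=0$.

If $U\not\equiv0$, we use sequences such that $w_n$ and $w_{n+1}$ are the zeros of $F_{z_n}$ with $z_n\in\Omega$.
\begin{enumerate}[label=(\alph*)]
\item If $U\equiv-r^2$, where $r$ is real or $r\in i(0,\infty)$, let $w_n=\zeta+2nr$ and $z_n=w_n+r$, with $\Im\zeta>0$.
\item If $U(x)=-4b(x-x_*)$, let $w_n=x_*+b(\zeta+2n)^2$ and $z_n=x_*-b+b(\zeta+2n+1)^2$, with $\Re\zeta>0$ and $b\Im\zeta>0$.
\end{enumerate}
It suffices to show that for each $\zeta$ we have $S(w_n)=0$ for large $n$, since then $S$ has uncountably many zeros. If $\mu_+>0$, then \eqref{eq:hom} gives
\[
\tilde S(w_{n+1})=\Big(1+\big(\tfrac1{\mu_-}+\tfrac1{\mu_+}\big)\tfrac jn+O(n^{-2})\Big)\tilde S(w_n),
\]
with $j=1$ in (a) and $j=2$ in (b). So $|\tilde S(w_n)|$ is eventually non-decreasing. It tends to zero, so it eventually vanishes.

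If $\mu_+=0$, then $h_+$ is constant and both bridges have all moments. Now \eqref{eq:hom} gives $S(w_n)=(\nu+O(1/n))S(w_{n+1})$, where $\nu=\frac{h_++r}{h_+-r}$ in (a) and $\nu=-1$ in (b). For real $r$ we choose its sign so that $h_+r\le0$. Then $|\nu|\le1$ and $\nu\ne1$. If some moments of $\pi$ and $\tilde\pi$ differed, we would have $S(w_n)\sim cw_n^{-m}$ with $c\ne0$, forcing $\nu=1$. So all moments agree, and $S(w_n)$ decays faster than any power of $n$. Since $|\nu|\le1$, this is possible only if $S(w_n)=0$ for large $n$.
\end{proof}

\subsection{Case $k>0$}\label{sub:ang}
Now $K_2$ is positive definite. Let $\ell_*$ minimize $K$, and let $\kappa\in\{-1,0,1\}$ be the sign of $K(\ell_*)$. Put
\[
\delta=\arctan\sqrt k\in(0,\tfrac\pi2).
\]
We take $\int_0^t\sqrt k\,dr/\alpha(r,r)$ as the new time, and $(X_t-\ell_*(t))/(c\sqrt{\alpha(t,t)})$ as the new process, where $c>0$ satisfies $K(\ell_*)=kc^2\kappa$. By \eqref{eq:k}, an interval $[s,u]$ acquires a length in $(0,\pi)$ with cotangent $\alpha(s,u)/(\sqrt k(u-s))$. We keep the old letters for the new objects. Lines become sinusoids $\ell(r)=A\cos r+B\sin r$, and with $|\ell|^2=A^2+B^2$ condition \eqref{eq:QH} reads
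\begin{equation}\label{eq:ang}
\E(X_t|\cF_{s,u})=\ell_{s,u}(t),\qquad\Var(X_t|\cF_{s,u})=\tfrac{\sin(u-t)\sin(t-s)\sin\delta}{\sin(u-s+\delta)}\big(|\ell_{s,u}|^2+\kappa\big).
\end{equation}
The denominator is positive. These conditions are invariant under reversal of time and under $X\mapsto-X$.

In the new scale $h(\ell)$ becomes $\sqrt k\,\ell'(t)$ and $U(x)$ becomes $k(x^2+\kappa)$. After an affine change of $z$, equation \eqref{eq:pearson} takes the form
\begin{equation}\label{eq:pang}
\E\,\frac{(\ell_{s,t}(t-\delta)-z)(\ell_{t,u}(t+\delta)-z)}{X_t^2-2zX_t\cos\delta+z^2+\kappa\sin^2\delta}=1 .
\end{equation}
Write $x_-=X_s$, $x_+=X_u$, $L_-=t-s$ and $L_+=u-t$. Let $g$ be the complex sinusoid with $g(0)=w$ and $g(\delta)=z$. The sinusoid $\ell_{t,u}(t+\cdot)-g$ vanishes at zero when $X_t=w$, and so does $\ell_{s,t}(t-\cdot)-g$. Hence the numerator in \eqref{eq:pang} at $X_t=w$ equals
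\begin{equation}\label{eq:num}
\tfrac{\sin^2\delta}{\sin L_-\sin L_+}\,(g(L_-)-x_-)(g(L_+)-x_+).
\end{equation}

\begin{lemma}\label{lem:jensen}
Let $L_\pm\le\frac\pi2$. If $\kappa\ge0$, then $\pi=\tilde\pi$. If $\kappa=-1$, the same holds provided that the two laws agree on $(-\infty,0)$ and, for each choice of sign, $x_\pm\ge0$ or $L_\pm<\delta$.
\end{lemma}
\begin{proof}
Let $\chi(v)$ be $i\cosh v$, $ie^v$ or $-\cosh v$ for $\kappa=1,0,-1$ respectively. For $z=\chi(v)$ the denominator in \eqref{eq:pang} vanishes at $w=\chi(v\pm i\delta)$, and the corresponding sinusoids are $g(r)=\chi(v\pm i(\delta-r))$. The function $f=S\circ\chi$ is analytic in the strip $|\Im v|<\frac\pi2$. With $\eps_\pm=\delta-L_\pm\in(-\frac\pi2,\delta)$, equations \eqref{eq:hom} and \eqref{eq:num} give for real $v$
\begin{equation}\label{eq:shift}
f(v+i\delta)=R(v)f(v-i\delta),\qquad R(v)=\prod_\pm\frac{\chi(v-i\eps_\pm)-x_\pm}{\chi(v+i\eps_\pm)-x_\pm}.
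\end{equation}
For $\kappa=-1$ we first get this for $\Re v>0$, $\Im v=-\frac\pi2$. It extends to real $v$ because $S$ is then analytic off $[0,\infty)$, so that $f$ is also analytic for $\Re v>0$, $|\Im v|<\pi$.

The function $R$ has no zeros or poles on $\R$. Let $\vartheta$ be its continuous argument, and consider the contribution of one factor, with data $(\eps,x)$, to $\vartheta(\infty)-\vartheta(-\infty)$.
\begin{itemize}
\item If $\kappa=1$, or if $\kappa=-1$ and $x>-\cos\eps$, the numerator and the denominator stay in an open half-plane, and the contribution is $-4\eps$.
\item If $\kappa=-1$ and $x\le-\cos\eps$, then $\eps>0$ by assumption. The contribution is $4\pi-4\eps$, or $2\pi-4\eps$ when $x=-\cos\eps$.
\item If $\kappa=0$, the contribution is $-2\eps$ for $x\ne0$, and $0$ for $x=0$.
\end{itemize}
So $\vartheta(\infty)-\vartheta(-\infty)$ exceeds $-8\delta$ if $\kappa\ne0$, and exceeds $-4\delta$ if $\kappa=0$.

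Suppose that $f\not\equiv0$, and let $I(v)=\int_{-\delta}^\delta\log|f(v+iy)|\,dy$. This function is continuous. If the segment of integration contains no zero of $f$, then $I'(v)$ is the increment of $\arg f$ along it. By \eqref{eq:shift}, $I'-\vartheta$ is therefore a step function, and by the argument principle its jumps are positive. Thus $I'(\infty)-I'(-\infty)\ge\vartheta(\infty)-\vartheta(-\infty)$.

On the other hand, $S(w)=O(|w|^{-3})$ as $w\to\infty$ in the image of the strip $|\Im v|\le\delta$. Hence $I'(\infty)\le-6\delta$, and $I'(-\infty)\ge6\delta$ if $\kappa\ne0$. If $\kappa=0$, the bound $|S(w)|\le2/\Im w$ gives $I'(-\infty)\ge-2\delta$. So $I'(\infty)-I'(-\infty)$ is at most $-12\delta$ if $\kappa\ne0$, and at most $-4\delta$ if $\kappa=0$. This is a contradiction.
\end{proof}

The following result is proved in the Appendix.

\begin{proposition}\label{prop:barrier}
If $\kappa=-1$, then a bridge with non-negative ends is non-negative.
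\end{proposition}

At the middle time of a bridge we have $L_\pm<\frac\pi2$. So Lemma \ref{lem:jensen}, Proposition \ref{prop:barrier}, the symmetry $X\mapsto-X$ and bisection give the next statement.

\begin{proposition}\label{prop:pos}
Let $k>0$. If $\kappa\ge0$, then every bridge is determined. If $\kappa=-1$, then every bridge with $x_-x_+\ge0$ is determined.
\end{proposition}

\section{Markov property of the quadratic harness $QH(\eta,\theta;\sigma,\tau;q)$}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The whole process is a bridge. Fix a time $t$. Given the future $(X_r)_{r\ge t}$, the past is a bridge ending at $X_t$. For those values of $X_t$ for which this bridge is determined, its law depends only on $X_t$. The same holds with past and future exchanged. Hence the past and the future are conditionally independent given $X_t$, provided that for almost every value of $X_t$ \emph{at least one} of the two bridges is determined.

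If $q\le1-2\sqrt{\sigma\tau}$, then all bridges are determined by Propositions \ref{prop:neg} and \ref{prop:zero}, and (i)--(iii) follow. Two cases remain.

\medskip
\emph{Case $|1-q|<2\sqrt{\sigma\tau}$.} Here $k>0$. With $D=4\sigma\tau-(1-q)^2$, the minimum of $K_0$ equals
\[
1-\tfrac{\sigma\theta^2+\tau\eta^2+(1-q)\eta\theta}{D}\qquad\text{and is attained at}\qquad -\tfrac1D\big(2\sigma\theta+(1-q)\eta,\ 2\tau\eta+(1-q)\theta\big).
\]
In the scale of Section \ref{sub:ang} the process lives on $[0,T]$ with $T<\pi$. Its ends are positive multiples of $-\ell_*(0)$ and $-\ell_*(1)$. So \eqref{eq:exc} says exactly that $\kappa=-1$ and $X_0X_T<0$. In all other cases Propositions \ref{prop:barrier} and \ref{prop:pos} show that the process and almost all its conditional bridges are determined, which gives (i)--(iii).

Let $\kappa=-1$ and, by symmetry, $X_0<0<X_T$. If $X_t\le0$, then the past bridge is determined. If $X_t\ge0$, then the future bridge is determined. This proves (i).

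For (ii), consider two such processes with the same univariate laws. By (i) it suffices to show that the laws of $(X_s,X_t)$ agree when $0<t-s<\delta$. Suppose first that $T-t\le\frac\pi2$. The two joint laws agree on $\{X_t\le0\}$, because there the past bridge is determined. Hence for almost every value of $X_s$ the conditional laws of $X_t$ agree on $(-\infty,0]$. They belong to bridges on $[s,T]$ with $L_-<\delta$ and $x_+>0$, so they coincide by Lemma \ref{lem:jensen}. If $T-t>\frac\pi2$, then $s<\frac\pi2$, and we apply the same argument to $-X_{T-\cdot}$.

\medskip
\emph{Case $q=1+2\sqrt{\sigma\tau}>1$.} Here $k=0$ and $\lambda$ has a single zero $t_0\in(0,1)$. By Proposition \ref{prop:zero}, all bridges on subintervals of $[0,t_0]$ or $[t_0,1]$ are determined. This proves (i). It also shows that the law of $X_{t_0}$ determines the process, which proves (ii).

In this case \eqref{eq:exc} means $\sqrt\sigma\,\theta\ne\sqrt\tau\,\eta$, so for (iii) we assume $\sqrt\sigma\,\theta=\sqrt\tau\,\eta$. Then $K(\ell)=v(\ell(t_0))$, where $v$ is a quadratic polynomial with $v(0)>0$. Consequently the coefficients of $h$ and $U$ tend to zero as $t\to t_0$. For $t\ne t_0$ and the bridge on $[0,1]$ we have, at the point $X_t$,
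\[
P_z-F_z=(X_t-z-h_-)(h_+-h_-)-\alpha K(\ell_{0,t}),\qquad h_+-h_-=-\tfrac{\alpha X_t}{t(1-t)} .
\]
Subtract $1$ from both sides of \eqref{eq:pearson}, divide by $\alpha$ and let $t\to t_0$. With $c=1/(t_0(1-t_0))$, the law $\pi$ of $X_{t_0}$ satisfies $\int vf'\,d\pi=c\int xf\,d\pi$ for all $f(x)=1/(x-z)$, $z\notin\R$. Since $\pi$ is centered, this means that
\[
v(x)\pi(dx)=g(x)\,dx,\qquad g(x):=c\int_{y>x}y\,\pi(dy).
\]
Let $J$ be the component of $\{v>0\}$ which contains $0$. On $J$ we get $g'=-cxg/v$. So $g$ is determined on $J$ up to a factor, and it tends to zero at every finite endpoint of $J$. By the definition of $g$, the measure $\pi$ is then concentrated on $J$, and the factor is fixed by $\pi(J)=1$. This proves (iii).
\end{proof}

\appendix
\section{Bridges with non-negative ends}
We prove Proposition \ref{prop:barrier}. We work in the scale of Section \ref{sub:ang} with $\kappa=-1$, and write $L=u-s$ for the length of a bridge. Statements about paths refer to a countable dense set of times which contains the times under consideration. On $\{|X_t|<1\}$ we write $X_t=\cos\Phi_t$ with $\Phi_t\in(0,\pi)$. Every event involving $\Phi_t$ is understood to be a subset of $\{|X_t|<1\}$.

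\subsection{Tangents}
Through a point $(t,\cos\varphi)$, $0<\varphi<\pi$, pass two sinusoids of amplitude one. We call $\cos(\varphi+t-\cdot)$ the \emph{ascending tangent} and $\cos(\varphi-t+\cdot)$ the \emph{descending tangent}. The chord $\ell$ which joins this point to $(t\pm l,w)$ satisfies
\begin{equation}\label{eq:amp}
(|\ell|^2-1)\sin^2l=(w-\cos(\varphi-l))(w-\cos(\varphi+l)).
\end{equation}
So \eqref{eq:ang} has the following consequence.
\begin{enumerate}[label=(T)]
\item The path never lies strictly between the two tangents through one of its points. If it meets one of them at another time, then it follows that tangent in between.
\end{enumerate}
A piece of the path \emph{starts up} if it initially follows the ascending tangent through its first point. It \emph{ends down} if it finally follows the descending tangent through its last point. For small $l$, the point $(t+l,\cos(\varphi-l))$ lies strictly between the tangents through $(t-l,\cos(\varphi-l))$. Therefore (T) implies a second property.
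\begin{enumerate}[label=(V)]
\item A piece which ends down is never followed by a piece which starts up.
\end{enumerate}
The events that a bridge starts up or ends down belong to $\cF_{r,r'}$ for all $s<r<r'<u$. Conditioning on their complements therefore yields a bridge again.

\begin{lemma}\label{lem:between}
Let $x_-=\cos\varphi$ and $x_+=\cos\psi$, where $0<\psi<\varphi-L$, $\varphi<\pi$ and $\varphi+\psi+L<2\pi-2\delta$. Then $\P(\psi+L_+<\Phi_t\le\varphi-L_-)>0$ for every $t\in(s,u)$.
\end{lemma}
\begin{proof}
Let $y_1=\cos(\varphi+L_-)$ and $y_2=\cos(\psi+L_+)$. Then $y_1<\cos(\varphi-L_-)<y_2$, and
\[
\E X_t-y_1=\tfrac{\sin L_-}{\sin L}(x_+-\cos(\varphi+L)),\qquad \E X_t-y_2=\tfrac{\sin L_+}{\sin L}(x_--\cos(\psi+L)).
\]
Together with \eqref{eq:ang} and \eqref{eq:amp} this shows that $\E(X_t-y_1)(X_t-y_2)$ equals
\[
-\tfrac{4\sin L_-\sin L_+}{\sin L\,\sin(L+\delta)}\sin\tfrac{\varphi-\psi-L}2\,\sin\tfrac{\varphi-\psi+L}2\,\sin\tfrac{\varphi+\psi+L}2\,\sin\big(\tfrac{\varphi+\psi+L}2+\delta\big)<0 .
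\]
Hence $\P(y_1<X_t<y_2)>0$, and the claim follows from (T).
\end{proof}

\subsection{Residues}
Put $\omega=\min\{\pi-2\delta,\frac\pi2\}$ and $p(\varphi)=(\cos(\varphi+L_-)-x_-)(\cos(\varphi+L_+)-x_+)$. For Borel sets $B$ let
\[
j(B)=\E\Big(\frac{p(\Phi_t)\mathbf 1_B(\cos(\Phi_t+\delta))-p(-\Phi_t)\mathbf 1_B(\cos(\Phi_t-\delta))}{\sin\Phi_t};\ |X_t|<1\Big).
\]

\begin{lemma}\label{lem:flux}
Let $x_\pm\ge0$.
\begin{enumerate}[label=(\roman*)]
\item If $\P(\Phi_t\ge\omega,\ p(\Phi_t)<0)=0$, then almost surely $X_t>\cos\omega$ or $p(\Phi_t)=0$.
\item If $X_t\ge b$ for a constant $b>-1$, then $j$ vanishes on compact subsets of $(-\infty,\cos\delta)$. If $X_t\le b$ for a constant $b<1$, then $j$ vanishes on compact subsets of $(-\cos\delta,\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $1+R_w(z)$ be the integrand in \eqref{eq:pang} at $X_t=w$. For $|w|\ge1$ the poles of $R_w$ have real part $w\cos\delta$. For $w=\cos\varphi$ the poles are $\cos(\varphi\pm\delta)$, and by \eqref{eq:num} the residues are $\mp c\,p(\pm\varphi)/\sin\varphi$ with $c>0$. For every $w$ the sum of the residues is $c'(w-\E X_t)$, where $c'=\sin\delta(\cot L_-+\cot L_+)>0$. We know that $\E R_{X_t}(z)=0$ for $|\Re z|<\cos\delta$, $\Im z>0$.

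(i) Let $z_0=\cos(\omega+\delta-\eps)$, where $\eps>0$ is small and $z_0$ is almost surely not a pole. Then $|z_0|<\cos\delta$. The integral $\frac2\pi\int_0^\infty\Re R_w(z_0+iy)\,dy$ is the sum of the residues to the left of $z_0$ minus the sum of those to the right.

Moreover, $\int_0^\infty|\Re R_w(z_0+iy)|\,dy=O(1+|w|)$. For $w$ in a compact subset of $(-1,1)$ this follows from partial fractions. For the other $w$ the poles stay away from the line $\Re z=z_0$, and $\Re R_w=O((1+w^2)/(1+w^2+y^2))$ on it.

By Fubini's theorem, and since the sum of all residues has mean zero, the sum of the residues to the left of $z_0$ has mean zero:
\[
c\,\E\Big(\tfrac{p(\Phi_t)}{\sin\Phi_t};\ \omega-\eps<\Phi_t<\omega+2\delta-\eps\Big)+c'\,\E\big(\E X_t-X_t;\ X_t<\cos(\omega+2\delta-\eps)\big)=0 .
\]
Let $\eps\downarrow0$. We have $\E X_t\ge0>\cos(\omega+2\delta)$. So in the limit the first integrand is non-negative and the second is positive, which gives (i).

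(ii) Let $X_t\ge b>-1$ and $z_1<\cos\delta$. The identity $\E R_{X_t}(z)=0$ extends to $\Re z<z_1$, $\Im z>0$. For small $\eps$, the values $X_t>1-\eps$ contribute a function which is analytic for $\Re z<z_1$ and real for real $z$. The other values contribute a multiple of the Cauchy transform of a finite measure which equals $j$ on $(-\infty,z_1)$. Stieltjes inversion gives the first claim. The second is proved in the same way.
\end{proof}

\subsection{Proof of Proposition \ref{prop:barrier}}
For $\beta\in[\omega,\frac\pi2]$ consider the statement that every bridge with $x_\pm\ge\cos\beta$ stays in $[\cos\beta,\infty)$. We need it for $\beta=\frac\pi2$.

If $x_\pm\ge\cos\beta$ and $L_\pm\le\frac\pi2$, then $p(\varphi)\le0$ implies $\varphi<\beta$. So by Lemma \ref{lem:flux}(i)
\begin{equation}\label{eq:crit}
\P(\Phi_t\ge\omega,\ p(\Phi_t)<0)=0\qquad\text{implies}\qquad X_t\ge\cos\beta\ \text{ a.s.}
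\end{equation}
By repeated halving it is enough to verify the hypothesis of \eqref{eq:crit} at the middle time of every such bridge. For $\beta=\omega$ it holds trivially, which completes the proof when $\delta\le\frac\pi4$.

Let $\delta>\frac\pi4$, so that $\omega=\pi-2\delta$. We assume the statement for some $\beta_0\in[\omega,\frac\pi2)$ and prove it for $\beta=\min\{\beta_0+\omega,\frac\pi2\}$. Finitely many such steps reach $\frac\pi2$. Call a value \emph{low} if it is at most $-\cos\beta_0$. By the assumption applied to $-X$, the path is low between any two low values.

\medskip
\emph{Step 1. If $x_\pm\ge\cos\beta$, $L_\pm\le\frac\pi2$ and $X_t$ is almost surely not low, then $p(\Phi_t)=0$ on $\{|X_t|<1\}$.}

By Lemma \ref{lem:flux}(ii), $j$ vanishes below $\cos\delta$. On $[-1,-\cos\delta]$ only the first term of $j$ contributes, through angles $\varphi\ge\omega$. The map $\varphi\mapsto\cos(\varphi+\delta)$ identifies $\varphi$ only with $\pi+\omega-\varphi$. If $p(\varphi)<0$, then $\varphi<\beta$, and $\pi+\omega-\varphi>\pi-\beta_0$ corresponds to a low value. So no cancellation is possible, and the hypothesis of \eqref{eq:crit} holds. Hence $\Phi_t\le\beta<2\delta$. Now the second term of $j$ is carried by $(\cos\delta,1]$, while $\cos(\varphi+\delta)$ maps $(0,\beta]$ injectively into $[-1,\cos\delta)$. This proves the claim.

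\medskip
A piece of the path of length $l$, from $\cos\varphi$ to $\cos\psi$, is called a \emph{rise} if $\omega\le\psi<\varphi-l$ and $\varphi\le\beta$. A rise is \emph{proper} if it starts up and ends down. Lemma \ref{lem:between} applies to a bridge which is a rise. It says that, with positive probability, either $X_t$ lies on the ascending tangent through the first point, or $t$ splits the path into two rises.

\medskip
\emph{Step 2. Of two consecutive rises, at least one is proper.}

The equation $p(\Phi_t)=0$ means that $X_t$ lies on the ascending tangent through the first point or on the descending tangent through the last point. For a rise neither tangent passes through the other end. Letting $t\downarrow s$ and $t\uparrow u$ in Step 1, we see that a bridge which is a rise and is almost surely never low is proper.

The common point of two consecutive rises is not low, so they cannot both take low values. Condition on the path outside the second rise. We see that the second rise is proper on the event that the first takes a low value. Now condition on the path outside the first rise. On the event that the second is not proper, the first is almost surely never low, and so it is proper.

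\medskip
\emph{Step 3. Every rise starts up.}

Otherwise there is a bridge which is a rise and almost surely does not start up. By Lemma \ref{lem:between} and (T), it splits into two rises with positive probability. The first of them is not proper, so the second starts up by Step 2. By (V) the first does not end down. Conditioning, we obtain a bridge which is a rise and neither starts up nor ends down. It splits with positive probability into two rises, neither of which is proper. This contradicts Step 2.

\medskip
\emph{Step 4. A bridge with $L\le\frac\pi2$, $x_-=\cos\varphi$, $0<\varphi\le\beta$ and $x_+\ge\max\{\cos\beta,\cos(\varphi-L)\}$ starts up.}

Suppose that it almost surely does not. Since $x_+>\cos(\varphi+L)$, we have $\P(p(\Phi_t)\ne0)>0$ for $t$ close to $s$. Take such $t$ with $L_-<\varphi$. By Step 1 and \eqref{eq:crit}, the event $\{\Phi_t\ge\omega,\ p(\Phi_t)<0\}$ has positive probability. If $\Phi_t\ge\varphi+L_-$, then neither factor of $p(\Phi_t)$ is positive. So by (T) we have $\Phi_t<\varphi-L_-$ on this event. Then the piece over $[s,t]$ is a rise which does not start up, contrary to Step 3.

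\medskip
\emph{Step 5. Every rise ends down.}

Otherwise there is a bridge from $\cos\varphi$ to $\cos\psi$ which is a rise and almost surely does not end down. Fix $t\in(s,u)$. Step 4, applied in reversed time to the piece over $[t,u]$, shows that $X_t<\cos(\psi-L_+)$. By (T), $X_t\le\cos(\psi+L_+)$. So $j$ vanishes above $-\cos\delta$.

The time $t$ does not split the path into two rises. Indeed, the second would not be proper, so the first would end down by Step 2. The second would start up by Step 3, contrary to (V). By Step 3 and (T), $X_t$ is also not on the descending tangent through the first point. So in the interval $(\psi+L_+,2\delta)$ the angle $\Phi_t$ takes only the value $\varphi-L_-$ and values greater than $\varphi+L_-$. The first of these is an atom, by Lemma \ref{lem:between}. We have $p(-\Phi_t)<0$ at this atom, $p(-\Phi_t)>0$ at the other values, and $p(-\Phi_t)=0$ at $\psi+L_+$.

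Above $\cos\delta$ only the second term of $j$ contributes, and it identifies an angle only with its reflection about $\delta$. Hence, for every $t$, the law of $\Phi_t$ on $(\psi+L_+,2\delta)$ consists of exactly two atoms,
\[
\varphi-(t-s)\qquad\text{and}\qquad \varphi_t:=2\delta-\varphi+(t-s)>\varphi+(t-s).
\]

Condition on $\Phi_t=\varphi_t$. Lemma \ref{lem:between} applies to the resulting bridge on $[t,u]$, because $\varphi_t+\psi+L_+<2\delta<2\pi-2\delta$. So for $t'\in(t,u)$, with positive probability $\Phi_t=\varphi_t$ and $\psi+u-t'<\Phi_{t'}<\varphi_t$. Since $\varphi_{t'}>\varphi_t$, this forces $\Phi_{t'}=\varphi-(t'-s)$. By (T) the path then follows the ascending tangent on $[s,t']$, which contradicts $\Phi_t=\varphi_t$.

\medskip
\emph{Conclusion.} Let $x_\pm\ge\cos\beta$, let $t$ be the middle time, and suppose that $\P(\Phi_t\ge\omega,\ p(\Phi_t)<0)>0$. Reversing time if necessary, we have with positive probability
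\[
\Phi_t\ge\omega,\qquad \cos(\Phi_t+L_-)>x_-,\qquad \cos(\Phi_t+L_+)<x_+ .
\]
On this event the piece over $[s,t]$ is a rise, so it ends down by Step 5. By (T) we have $x_+\ge\cos(\Phi_t-L_+)$, so the piece over $[t,u]$ starts up by Step 4. This contradicts (V). Thus the hypothesis of \eqref{eq:crit} holds, and the proposition follows.\qed

\end{document}
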